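# A short proof of regularization and of the existence of attractors for α(uₜ) − Δu + W′(u) = f

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the regularization theorem and the attractor theorems of Schimperna and Segatti, under their hypotheses. An obstacle-problem argument shows that strong solutions are unique, so no generalized semiflow is needed. One level-set inequality bounds $u_t$, and one estimate for differences of solutions gives a compact absorbing set and both attractors. The proof also yields the optimal smoothing exponent in dimension three, and exponential attraction in the metric of the phase space.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^N$, $N\le3$, be a bounded smooth domain. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $H=L^2(\Omega)$, and $\|\cdot\|_p$ for the $L^p$ norm.

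As in [SS], take either $V=H^1_0(\Omega)$ and $B=-\Delta$ (Dirichlet conditions), or $V=H^1(\Omega)$ and $B=1-\Delta$ (Neumann conditions). Put $\|u\|_V^2=\langle Bu,u\rangle$, and let $D=\{u\in V:Bu\in H\}$ have the norm $\|Bu\|$. The embeddings $D\subset V\subset H\subset V'$ are compact, and $D\subset L^\infty$, $V\subset L^6$.

We study
$$\alpha(u_t)+Bu+W'(u)=f \tag{1.1}$$
under the hypotheses of [SS]:

* $\alpha\in C^1(\mathbb R)$, $\alpha(0)=0$ and $\alpha'\ge\sigma>0$.
* $W\in C^{1,1}_{\rm loc}(I)$ on an open, possibly unbounded, interval $I\ni0$. Moreover $W'(0)=0$, $W''\ge-\lambda$ with $\lambda\ge0$, and $W'(r)\operatorname{sign}r\to+\infty$ at both ends of $I$.
* $f\in L^\infty(\Omega)$.

No upper bound is imposed on the growth of $\alpha$ or $W$.

Set $\mu=\lambda/\sigma$ and $\gamma(r)=W'(r)+\lambda r$, so that $\gamma$ is nondecreasing. For $p=2,\infty$, let $X_p$ consist of the $u\in D$ with $u\in I$ a.e. and $Bu,\gamma(u)\in L^p$. Its metric is given by
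$$d_p(u,\tilde u)^2=\|u-\tilde u\|_p^2+\|Bu-B\tilde u\|_p^2+\|\gamma(u)-\gamma(\tilde u)\|_p^2 .$$
Weak convergence in $X_p$ means weak convergence of $u$, $Bu$ and $\gamma(u)$ in $L^p$ (weak-star if $p=\infty$). On $X_2$ define
$$R(u)=f-Bu-W'(u),\qquad E(u)=\tfrac12\|u\|_V^2+\int_\Omega\big(W(u)-fu\big),$$
$$G(u)=\tfrac12\|R(u)\|^2+\lambda\big(E(u)-\inf E\big).$$
The infimum is finite because $W$ is bounded below.

A *solution* is a locally bounded map $u:[0,\infty)\to X_2$ that is locally Lipschitz into $H$ and satisfies $\alpha(u_t)=R(u)$ for a.e. $t$. This class contains the "$\mathcal X_2$-solutions" of [SS]. At every time, $u_t(t)$ denotes the representative $\alpha^{-1}(R(u(t)))$. Unless otherwise indicated, constants depend only on $\Omega,\alpha,W,f$.

### Results

**Theorem 1 (regularization).** *Every $u_0\in X_2$ is the initial value of exactly one solution $u(t)=S(t)u_0$. The function $G(u(t))$ is nonincreasing, and $d_2(u(t),0)\le C(1+d_2(u_0,0))$. For all $t\ge T>0$,*
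$$\|u_t(t)\|_\infty^2\le\frac{c_1G(u_0)}{\min(T,1)^{3/2}},\qquad d_\infty(u(t),0)^2\le\phi\Big(\frac{c_1G(u_0)}{\min(T,1)^{3/2}}\Big), \tag{1.2}$$
*where $c_1=c_1(\Omega,\sigma,\lambda)$ and $\phi(r)=C\big(1+\max_{s^2\le r}|\alpha(s)|\big)^2$. In particular, for $t\ge T$ the solution takes its values in a compact subinterval of $I$.*

**Theorem 2 (attractors).** *Consider $S(t)$ on $(X_2,d_2)$.*

*(a) There is a global attractor $\mathcal A$: it is compact, $S(t)\mathcal A=\mathcal A$ for all $t\ge0$, and it attracts all bounded sets. It is bounded and sequentially weakly compact in $X_\infty$.*

*(b) There is an exponential attractor $\mathcal M$: it is compact, positively invariant and of finite fractal dimension, and it attracts all bounded sets exponentially fast.*

### Previous work

Existence results for such equations are due to Colli and Visintin [CV] and, for unrestricted $\alpha$, to Schimperna, Segatti and Stefanelli [SSS]. The latter paper proves uniqueness when $W'$ blows up fast enough at the finite ends of $I$, a condition that excludes logarithmic potentials. Segatti [Se] and Akagi [A] construct attractors for generalized semiflows under growth conditions on $\alpha$.

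In the present generality the best results I know, and the only proof I know, are those of Schimperna and Segatti [SS, Theorems 3.5, 3.12, 3.13]. They prove regularization for a subclass of solutions, at least one for each datum, with uniqueness only from positive times. For that subclass they obtain Theorem 2(a), and Theorem 2(b) in the weaker norm of $V$.

Their estimate is printed with the quantity $c_1(1+\mathcal G(u_0))/T^{c_2}$, where $c_2$ is unspecified and $\mathcal G-G$ is constant. Two remarks relate it to (1.2).

* It must be read for bounded $T$, which is what their proof gives. For all $T>0$ it would force every bounded complete trajectory to be stationary, and this fails for the Chafee–Infante equation.
* It presupposes $1+\mathcal G\ge0$ on $X_2$. Since $\inf G=0$ (see §5.1), we then have $G=\mathcal G-\inf\mathcal G\le1+\mathcal G$.

Thus (1.2) gives their estimate with $c_2=3/2$.

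### What is new

The main contribution is the simpler proof.

| Step | In [SS] | Here |
|---|---|---|
| Existence | Quoted from [SSS] and refined through approximating PDEs | A globally Lipschitz ODE in $H$ |
| Dynamics | Limiting and regularizing solutions; a multivalued semiflow | Uniqueness; an ordinary semigroup |
| Bound on $u_t$ | Moser iteration with two families of $L^p$ estimates, interpolation and the uniform Gronwall lemma | One level-set inequality and one scalar recursion |
| Global attractor | Estimates on $u_{tt}$ and $Bu_t$, Ball's energy method, and an extension of Ball's theory | A decreasing intersection of compact sets |
| Exponential attractor | A lifted semigroup on short trajectories | A direct covering argument |

Three conclusions are stronger than in [SS].

1. Uniqueness holds from $t=0$ among all solutions, so every solution regularizes.
2. The exponent $3/2$ is explicit. It is optimal for $N=3$, as the linear heat equation shows.
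3. The exponential attractor is obtained in $d_2$. This was suggested in [SS, Remark 3.14] under additional smoothness assumptions.

We use no result from [SS], from [SSS] or from abstract attractor theory. We do keep two ideas of those papers: the functional $G$, and the use of the $L^2$ bound on $\alpha(u_t)$ in place of a growth condition. We do not discuss convergence to equilibrium for analytic $W$.

## 2. Preliminaries

Let $J_n=(1+B/n)^{-1}$, and let $B_n=BJ_n=n(1-J_n)$ be the Yosida approximation of $B$. Let $h_n=\max(-n,\min(W',n))$ on $I$, extended by $-n$ to the left of $I$ and by $n$ to the right. Then $h_n$ is Lipschitz on $\mathbb R$, $|h_n|\le|W'|$ on $I$, and $\gamma_n(r)=h_n(r)+\lambda r$ is nondecreasing. Put
$$R_n(w)=f-B_nw-h_n(w).$$
This map is globally Lipschitz on $H$, and $R_n(w)\to R(w)$ in $H$ for $w\in X_2$.

Let $\theta:\mathbb R\to\mathbb R$ be nondecreasing and locally Lipschitz, with $\theta(0)=0$. For $y\in D$, integration by parts gives
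$$(By,\theta(y))\ge0,\qquad\text{and}\qquad (By,\theta(y))\ge\|\theta(y)\|_V^2\quad\text{if }\theta'\le1. \tag{2.1}$$
If $w,\theta(w)\in H$ and $y=J_nw$, then $B_nw=By=n(w-y)$. Hence
$$(B_nw,\theta(w))=(By,\theta(y))+n\big(w-y,\theta(w)-\theta(y)\big), \tag{2.2}$$
and both terms on the right are nonnegative.

**Lemma 3.**

*(a) For $u\in X_2$ we have $d_2(u,0)\le C(1+\|R(u)\|)$ and $|E(u)|+G(u)\le C(1+d_2(u,0))^2$.*

*(b) If also $R(u)\in L^\infty$, then $d_\infty(u,0)\le C(1+\|R(u)\|_\infty)$.*

*(c) Let $w_n\to w$ in $H$. If $R_n(w_n)$ is bounded in $H$, then $w\in X_2$ and $R_n(w_n)\rightharpoonup R(w)$ in $H$. If instead $w_n$ is bounded in $X_2$, then $w\in X_2$ and $w_n\to w$ weakly in $X_2$.*

*Proof.* (a) By (2.1) with $\theta=\gamma_n$ and dominated convergence, $(Bu,\gamma(u))\ge0$. Therefore
$$\|Bu\|^2+\|\gamma(u)\|^2\le\|f+\lambda u-R(u)\|^2. \tag{2.3}$$
Since $rW'(r)\ge-C$, we also have $\|u\|_V^2\le\|f-R(u)\|\,\|u\|+C$. These give the first bound. The second follows from $-C\le W(r)\le W(0)+r\gamma(r)$.

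(b) Let $m=\|f+\lambda u-R(u)\|_\infty$. By (a), $m\le C(1+\|R(u)\|_\infty)$. Choose $b\ge0$ with $\gamma(b)=m$. On $\{u>b\}$ we have $Bu\le m-\gamma(u)\le0$, so (2.1) gives $(u-b)_+=0$. Thus $\gamma(u)\le m$. Likewise $\gamma(u)\ge-m$, and so $|Bu|\le2m$.

(c) By (2.2), inequality (2.3) also holds on $H$ for $B_n,\gamma_n,R_n$. Thus $B_nw_n$ and $h_n(w_n)$ are bounded in $H$. Since $J_nw_n\to w$, we get $w\in D$ and $B_nw_n\rightharpoonup Bw$.

Along any subsequence with $w_n\to w$ a.e., we have $h_n(w_n)\to W'(w)$ where $w\in I$, and $|h_n(w_n)|\to\infty$ elsewhere. Fatou's lemma gives $w\in X_2$. Boundedness and a.e. convergence then give $h_n(w_n)\rightharpoonup W'(w)$. The second assertion is proved in the same way. ∎

By (c), $t\mapsto R(u(t))$ is weakly continuous in $H$ along every solution.

We also need an elementary chain rule. On a bounded time interval, let $w$ be Lipschitz and $g$ bounded, both with values in $H$. Suppose that a real function $F$ satisfies
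$$F(s)-F(t)\ge\big(g(t),w(s)-w(t)\big)-C|s-t|^2\quad\text{for all }s,t. \tag{2.4}$$
Exchanging $s$ and $t$ shows that $F$ is Lipschitz. Letting $s\to t$ from both sides gives $F'=(g,w_t)$ a.e.

This applies to $F=\frac12\|w\|_V^2$ with $g=Bw$. Since $E+\frac\lambda2\|\cdot\|^2$ is convex, it also applies to $E$ along any solution, with $g=-R(u)$. We obtain
$$E(u(t))+\int_0^t(R(u),u_t)=E(u(0)). \tag{2.5}$$

## 3. Uniqueness

The usual energy estimate for a difference $w$ of solutions needs an upper bound on $W''$. We estimate instead the energy of the least superharmonic majorant of $w$. Its derivative involves only the contact set, where the lower bound on $W''$ suffices.

The next lemma is the Lewy–Stampacchia inequality [LS], with Gustafsson's proof [G]. It was used for a related evolution equation in [AK].

**Lemma 4.** *For $w\in D$ there is $\psi\in D$ such that $\psi\ge w_+$, $\ 0\le B\psi\le(Bw)_+$, and $\psi=w$ a.e. on $\{B\psi>0\}$.*

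*Proof.* Let $\psi$ minimize $\|\psi-w\|_V$ over the closed convex set $\{\psi\in D:0\le B\psi\le(Bw)_+\}\subset V$. Then $(\psi-w,g-B\psi)\ge0$ whenever $0\le g\le(Bw)_+$. Hence $B\psi=0$ where $\psi>w$, and $B\psi=(Bw)_+$ where $\psi<w$. The latter gives $(B(w-\psi),(w-\psi)_+)\le0$, so $w\le\psi$ by (2.1). Finally, $B\psi\ge0$ implies $\psi\ge0$. ∎

**Proposition 5.** *Any two solutions satisfy $\|u(t)-\tilde u(t)\|\le Ce^{\mu t}\|u(0)-\tilde u(0)\|_V$.*

*Proof.* Let $w=u-\tilde u$, and let $\psi(t)$ be associated with $w(t)$ by Lemma 4. Put $g=B\psi$ and $F=\frac12\|\psi\|_V^2$. By convexity and the lemma,
$$F(s)-F(t)\ge\big(g(t),\psi(s)-\psi(t)\big)\ge\big(g(t),w(s)-w(t)\big).$$
Since $\|g\|\le\|Bw\|$ is locally bounded, the chain rule gives $F'=(g,w_t)$ a.e.

Where $g>0$ we have $w=\psi\ge0$ and $Bw>0$. There,
$$\alpha(u_t)-\alpha(\tilde u_t)=-Bw-\big(W'(u)-W'(\tilde u)\big)\le\lambda\psi,$$
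and hence $w_t\le\mu\psi$. It follows that $F'\le\mu(g,\psi)=2\mu F$.

Also $\|\psi\|_V^2=(g,w)\le\|\psi\|_V\|w\|_V$. Therefore
$$\|w_+(t)\|\le C\|\psi(t)\|_V\le Ce^{\mu t}\|w(0)\|_V.$$
Now exchange $u$ and $\tilde u$. ∎

## 4. Proof of Theorem 1

### 4.1. An ODE and its level-set inequality

Since $\alpha^{-1}$ is Lipschitz, the problem
$$u_n'=\alpha^{-1}(R_n(u_n)),\qquad u_n(0)=u_0$$
has a global $C^1$ solution in $H$. The functions $v_n=u_n'$ and $\rho_n=\alpha(v_n)=R_n(u_n)$ are locally Lipschitz in $H$. We omit their index in this subsection. Differentiating gives
$$\rho_t+B_nv+qv=0,\qquad -\lambda\le q(x,t)\le\operatorname{Lip}(h_n).$$
Test by $\rho$ and use (2.2) with $\theta=\alpha$:
$$\tfrac12\tfrac{d}{dt}\|\rho\|^2\le\lambda(\rho,v)\le\mu\|\rho\|^2,\qquad\text{so}\qquad \sigma\|v(t)\|\le\|\rho(t)\|\le e^{\mu t}\|R_n(u_0)\|. \tag{4.1}$$

For $\ell\ge0$ define
$$\theta_\ell(r)=(|r|-\ell)_+\operatorname{sign}r,\qquad \Phi(p,\ell)=\int_0^p\theta_\ell(\alpha^{-1}(r))\,dr .$$
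Write $z=\theta_\ell(v)$. Since $\alpha'\ge\sigma$, at the point $(\rho,\ell)$ we have
$$\tfrac\sigma2z^2\le\Phi\le\rho z,\qquad \partial_p\Phi=z,\qquad \partial_\ell\Phi=-\operatorname{dist}\big(\rho,[\alpha(-\ell),\alpha(\ell)]\big)\le-\sigma|z| .$$
Fix $k\ge0$, take the moving level $\ell=ke^{\mu t}$, and let $Y=\int_\Omega\Phi(\rho,\ell)$. Using $vz=z^2+\ell|z|$ and $\sigma\ell'=\lambda\ell$, we find
$$Y'+(B_nv,z)\le\lambda(v,z)-\lambda\ell\|z\|_1=\lambda\|z\|^2\le2\mu Y .$$
Here $(B_nv,z)\ge0$ and $Y\le\|\rho\|\,\|z\|$. Gronwall's lemma and (4.1) therefore give, for $0\le s\le t$,
$$\tfrac\sigma2\|z(t)\|^2+\int_s^t(B_nv,z)\le e^{2\mu t}\,\|R_n(u_0)\|\,\|z(s)\| . \tag{4.2}$$

### 4.2. Passage to the limit

We work on an arbitrary interval $[0,T]$ and take diagonal subsequences.

By (4.1), the $u_n$ are equi-Lipschitz in $H$. By the version of (2.3) for $R_n$, the $J_nu_n$ are uniformly bounded in $D$, so $u_n-J_nu_n=B_nu_n/n\to0$ uniformly in $H$. The Arzelà–Ascoli theorem gives $u_n\to u$ in $C([0,T];H)$ along a subsequence. By Lemma 3(c), for every $t$ we have $u(t)\in X_2$ and $\rho_n(t)\rightharpoonup R(u(t))$ in $H$. Hence $\rho_n\to R(u)$ strongly in $L^2(0,T;V')$.

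Let $y_n=J_nv_n$. By (2.2), and (4.2) with $k=0$, the integrals
$$\int_0^T\big(\|y_n\|_V^2+n\|v_n-y_n\|^2\big)$$
are bounded. Consequently, as $n,m\to\infty$,
$$\sigma\int_0^T\|v_n-v_m\|^2\le\int_0^T(\rho_n-\rho_m,v_n-v_m)=\int_0^T\langle\rho_n-\rho_m,y_n-y_m\rangle+o(1)\longrightarrow0 .$$
Thus $v_n$ and $y_n$ converge to $u_t$ in $L^2(0,T;H)$. Along a subsequence, $v_n(t)\to u_t(t)$ in $H$ and a.e. in $\Omega$, for all $t$ in a set $\Sigma$ of full measure.

It follows that $\alpha(u_t)=R(u)$ a.e. By (4.1) and Lemma 3(a), $u$ is a solution. It is unique by Proposition 5, so $S(t)$ is a semigroup.

Integrate the first inequality in (4.1), pass to the limit, and use (2.5):
$$\tfrac12\|R(u(t))\|^2\le\tfrac12\|R(u_0)\|^2+\lambda\big(E(u_0)-E(u(t))\big).$$
This says $G(u(t))\le G(u_0)$. By the semigroup property, $G(u(t))$ is nonincreasing. Lemma 3(a) now gives the bound on $d_2(u(t),0)$.

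Finally, set $z_k(t)=(|u_t(t)|-ke^{\mu t})_+$. By (2.1) and (2.2), the integrand in (4.2) is at least $\|\theta_\ell(y_n)\|_V^2$. Lower semicontinuity and $V\subset L^6$ give
$$\|z_k(t)\|^2+\int_s^t\|z_k\|_6^2\le\Lambda\|z_k(s)\|,\qquad \|z_0(s)\|\le\Lambda, \tag{4.3}$$
for all $k\ge0$ and all $s<t$ in $\Sigma\cap(0,1]$. Here $\Lambda=C(\Omega,\sigma,\lambda)\,\|R(u_0)\|$.

### 4.3. The bound on $u_t$

We apply De Giorgi's method [DG] to (4.3). We may assume $\Lambda>0$. Fix $t\in\Sigma\cap(0,1]$, and for $j\ge0$ put
$$L=2^6\Lambda t^{-3/4},\qquad k_j=(1-2^{-j})L,\qquad P_j=\big((1-2^{-j})t,\ (1-2^{-j-1})t\big).$$
We choose times $s_j\in P_j\cap\Sigma$ such that
$$x_j:=\|z_{k_j}(s_j)\|\le2^{-7j}\Lambda .$$
Any $s_0\in P_0\cap\Sigma$ will do. Given $s_j$, averaging over $P_{j+1}\subset(s_j,t)$ in (4.3) gives $s_{j+1}\in P_{j+1}\cap\Sigma$ with
$$\|z_{k_j}(s_{j+1})\|_6^2\le2^{j+2}\Lambda x_j/t .$$
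Pointwise, $z_{k+\delta}\le(z_k-\delta)_+\le\delta^{-2}z_k^3$. With $\delta=2^{-j-1}L$ this yields
$$x_{j+1}\le2^{2j+2}L^{-2}\big(2^{j+2}\Lambda x_j/t\big)^{3/2}\le2^{5-7j}\Lambda^3L^{-2}t^{-3/2}=2^{-7(j+1)}\Lambda ,$$
which completes the induction.

By (4.3), $\|z_L(t)\|^2\le\|z_{k_j}(t)\|^2\le\Lambda x_j\to0$. Thus $|u_t(t)|\le e^\mu L$, that is,
$$\|u_t(t)\|_\infty\le M(t):=C(\Omega,\sigma,\lambda)\,t^{-3/4}\|R(u_0)\| . \tag{4.4}$$
Equivalently, $\alpha(-M(t))\le R(u(t))\le\alpha(M(t))$. By weak continuity of $R(u(t))$, this extends to every $t\in(0,1]$.

For $t>1$, apply (4.4) at time $1$ to the datum $u(t-1)$. Since $\|R(u(s))\|^2\le2G(u_0)$ for all $s$, the first bound in (1.2) follows. Lemma 3(b) gives the second. The last assertion of Theorem 1 holds because every set $\{|\gamma|\le m\}$ is a compact subinterval of $I$. ∎

Proposition 5 and Lemma 3(c) also give the continuity that [SS] requires of a semiflow. Trajectories are weakly continuous in $X_2$, and $S(t)$ maps $d_2$-convergent sequences to weakly convergent ones.

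## 5. Proof of Theorem 2

### 5.1. A bounded absorbing set

The sets $X^a=\{u\in X_2:G(u)\le a\}$ are bounded and positively invariant. Every bounded set lies in one of them.

Let $u_0\in X^a$. For $t\ge1$, Theorem 1 confines $u_t$ to an interval depending only on $a$. On that interval $\alpha(r)^2\le C_a\,\alpha(r)r$. By (2.5),
$$\int_1^\infty\|R(u)\|^2\le C_a\big(E(u_0)-\inf E\big)\le T_a , \tag{5.1}$$
with $T_a$ independent of $u_0\in X^a$. Hence $\|R(u(t_0))\|\le1$ at some time $t_0\le T_a+2$. By Lemma 3(a), $G(u(t_0))\le a_0$ for a constant $a_0$ independent of $a$. Therefore
$$S(t)X^a\subset X^{a_0}\qquad\text{for }t\ge T_a+2 .$$

Since $E$ decreases along solutions, (5.1) also gives $\inf G\le\lambda(E(u_0)-\inf E)$ for every $u_0$. Thus $\inf G=0$, as stated in the introduction.

### 5.2. A compact absorbing set

By Theorem 1, there is $C_1$ such that every solution starting in $S(1)X^{a_0}$ satisfies
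$$\|R(u(t))\|_\infty\le C_1\qquad\text{for all }t\ge0. \tag{5.2}$$
For solutions satisfying (5.2), the values of $u_t$ and $u$ lie in fixed compact intervals on which $\alpha$ and $W'$, respectively, are Lipschitz.

Let $w$ be the difference of two such solutions. Subtracting the equations gives $\|Bw\|\le C(\|w_t\|+\|w\|)$. Testing their difference by $w_t$ gives
$$\tfrac12\tfrac d{dt}\|w\|_V^2+\sigma\|w_t\|^2\le C\|w\|\,\|w_t\| .$$
Hence, for some $\nu>0$,
$$\tfrac d{dt}\|w\|_V^2+\nu\big(\|w_t\|^2+\|Bw\|^2\big)\le C\|w\|^2 . \tag{5.3}$$

By homogeneity, (5.3) applies to $w=(u(\cdot+\tau)-u)/\tau$ for $\tau>0$. For this choice $\|w\|\le C$, so $y=\|w\|_V^2=(Bw,w)\le C\|Bw\|$. Thus $y'+cy^2\le C$, with $c>0$ and $C$ independent of $\tau$. Whatever the value of $y(0)$, this implies
$$y(t)\le\frac1{ct}+\sqrt{C/c}.$$
Letting $\tau\to0$ bounds $\|u_t(t)\|_V$ for a.e. $t\ge1$. Since $\alpha'(u_t)$ is bounded, we obtain
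$$\|R(u(t))\|_V=\|\alpha(u_t(t))\|_V\le C_2$$
for a.e. $t\ge1$, and then for every $t\ge1$ by weak continuity.

Define
$$K=\big\{u_0\in X_2:\ \|R(S(t)u_0)\|_\infty\le C_1\ \text{ and }\ \|R(S(t)u_0)\|_V\le C_2\ \text{ for all }t\ge0\big\}.$$
This set is positively invariant and bounded in $X_\infty$. It contains $S(2)X^{a_0}$, so it absorbs every bounded set. It is bounded in $D$, and it is closed in $V$ by Proposition 5 and Lemma 3(c). Hence it is compact in $V$.

For $u,\tilde u\in K$ we have $\|W'(u)-W'(\tilde u)\|\le C\|u-\tilde u\|$, and therefore
$$\|R(u)-R(\tilde u)\|^2\le2C_2\|R(u)-R(\tilde u)\|_{V'}\le C\|u-\tilde u\|_V .$$
Since $Bu=f-W'(u)-R(u)$, it follows that
$$c\|u-\tilde u\|_V\le d_2(u,\tilde u)\le C\|u-\tilde u\|_V^{1/2}\qquad\text{on }K. \tag{5.4}$$
So $K$ is compact in $X_2$. By (5.3) and (5.4), each $S(t)$ is continuous on $K$.

### 5.3. The global attractor

The nonempty compact sets $S(t)K$ decrease with $t$. They therefore converge in Hausdorff distance to the nonempty compact set
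$$\mathcal A=\bigcap_{t\ge0}S(t)K .$$
Since $K$ is absorbing, $\mathcal A$ attracts all bounded sets. Continuous maps commute with decreasing intersections of compact sets, so $S(t)\mathcal A=\mathcal A$. Being compact in $X_2$ and bounded in $X_\infty$, the set $\mathcal A$ is sequentially weakly compact in $X_\infty$. This proves (a).

### 5.4. The exponential attractor

The covering argument below is of the kind developed in [EFNT, MP, CL]. By (5.4), finite dimension and exponential attraction within $K$ pass from the norm of $V$ to $d_2$. We may therefore measure distances in $V$.

Fix $T$ large and put $Q=\Omega\times(0,T)$. By (5.3) and Gronwall's lemma, any difference $w$ of trajectories in $K$ satisfies
$$\|w(T)\|_V^2\le\tfrac18\|w(0)\|_V^2+C_3\|w\|_{L^2(Q)}^2,\qquad \|w\|_{H^1(Q)}\le C_4\|w(0)\|_V . \tag{5.5}$$
By Rellich's theorem, the ball of radius $C_4$ in $H^1(Q)$ is a union of finitely many sets, say $m$, of $L^2(Q)$-diameter at most $(8C_3)^{-1/2}$.

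Let $Z\subset K$ have diameter at most $r$, where $r>0$, and fix $\bar u\in Z$. The functions $r^{-1}(S(\cdot)u_0-S(\cdot)\bar u)$, $u_0\in Z$, lie in that ball. This splits $Z$ into at most $m$ parts. By (5.5), their images under $S(T)$ have diameter at most $r/2$.

By induction, $S(jT)K$ is a union of at most $m^j$ nonempty sets of diameter at most $r_j=2^{-j}(1+\operatorname{diam}K)$. Form $Z_j$ by choosing one point from each, and define
$$\mathcal M=\overline{\bigcup_{j\ge0}\ \bigcup_{t\ge0}S(t)Z_j}\ \subset K .$$
This set is compact and positively invariant.

For $t\ge jT$, the set $S(t)K$ lies within distance $r_j$ of $Z_j\subset\mathcal M$. So $\mathcal M$ attracts $K$, and hence every bounded set, exponentially fast.

Finally, for every $j\ge1$,
$$\mathcal M\subset S(jT)K\ \cup\ \bigcup_{i<j}\ \bigcup_{0\le t\le jT}S(t)Z_i .$$
The last union consists of at most $jm^j$ curves. Each has length at most $jTC_2/\sigma$, because $\|u_t\|_V\le C_2/\sigma$ on $K$. Thus $\mathcal M$ is covered by $Cj^2(2m)^j$ sets of diameter at most $r_j$. Its fractal dimension is at most $\log_2(2m)$ in $V$, and at most twice that in $d_2$. This proves (b). ∎
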